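# Phases of N coupled Luttinger liquids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phases of an open array of $N$ weakly interacting Luttinger liquids with small interchain hopping are determined for arbitrary $N$. The one-loop scaling equations close on at most eight couplings, and their asymptotics is obtained rigorously. With forward scattering alone, the band degrees of freedom become massive, leaving a charge boson and an $SU(2)_N$ critical sector. The Ising criticality of two chains is the case $N=2$. Repulsive backscattering opens a spin gap for even $N$ and leaves one massless spin mode for odd $N$. In this regime dominant pairing from repulsion is peculiar to two chains. For all $N\ge3$, $4k_F$ density fluctuations dominate on the repulsive side and charge-$4e$ pairing on the attractive side.

---

Single-particle hopping destabilizes an array of weakly interacting Luttinger liquids, and the resulting state is well understood only for two chains. Schulz [1], extending Ref. [2], showed that two chains with forward scattering alone contain two massless bosons and a critical Ising sector. Backscattering then opens a spin gap, and d-type pairing dominates although the interaction is repulsive. The two-chain phase diagram, its enlarged symmetries and its non-Abelian description have since been worked out in detail [3,4].

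For more chains the picture is incomplete. Scaling equations are known for any number $N$ of chains and have been integrated numerically for small $N$ [5]. This has mostly been done in the limit where the interaction vanishes first, so that band curvature eliminates the nesting vertices. Analytic results exist at and near half filling [6]. For small hopping and incommensurate filling the closest work is Ref. [7]. It argues that strongly repulsive chains have a spin gap only for even $N$, but it finds three weakly repulsive chains in a different phase, with dominant pairing.

Here I treat weak interactions and small hopping for every $N$. The central step is a proof that the one-loop flow generates an $SU(N)$ symmetry among the bands, or at least $SU(N-1)$ if $N$ is odd. The phases then follow from known results on Wess–Zumino–Witten (WZW) models, at the level of rigor customary in bosonization. They contain the two-chain result as a special case and remove the discrepancy between weak and strong repulsion.

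The Hamiltonian is that of Ref. [1], extended to $N$ chains with open transverse boundaries:
$$
H=\sum_{j=1}^N H_j-t_\perp\sum_{j=1}^{N-1}\sum_{r,s}\int dx\,(\psi^\dagger_{rsj}\psi_{rs,j+1}+{\rm h.c.}) .\tag{1}
$$
The index $r=\pm$ labels right and left movers, and $s=\pm$ is the spin. Each chain has a linear spectrum with velocity $v_F$, an incommensurate Fermi wavenumber $k_F$, and the interaction
$$
\int dx\,\Big[g_\rho\,\rho_{+j}\rho_{-j}-\frac{g_1}{2}\,\vec m_{+j}\cdot\vec m_{-j}\Big],\qquad g_\rho=g_2-\frac{g_1}{2},\tag{2}
$$
where $\rho=\psi^\dagger\psi$ and $\vec m=\psi^\dagger\vec\sigma\psi$. I first take $g_1=0$ and $g_\rho>0$.

The kinetic energy is a sum of commuting charge, spin and band parts, built from $U(1)$, $SU(2)_N$ and $SU(N)_2$ currents [8]. For two chains this decomposition was used in Ref. [4]. The hopping term is linear in the band currents. With $\rho_r=\sum_j\rho_{rj}$, one has
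$$
\sum_j\rho_{+j}\rho_{-j}=\frac{\rho_+\rho_-}{N}+\sum_j\Big(\rho_{+j}-\frac{\rho_+}{N}\Big)\Big(\rho_{-j}-\frac{\rho_-}{N}\Big),
$$
and the last sum also contains band currents only. The three sectors therefore decouple exactly. The spin sector is a WZW model of level $N$ with velocity $v_F$. The charge sector is a free boson with
$$
v_\rho^2=v_F^2-(g_\rho/\pi)^2,\qquad K^2=\frac{\pi v_F-g_\rho}{\pi v_F+g_\rho}.\tag{3}
$$
Only the band sector remains to be solved.

The bands $a=1,\dots,N$ have transverse wavefunctions $S_{ja}=\sqrt{2/(N+1)}\,\sin jk_a$, with $k_a=\pi a/(N+1)$. Their Fermi wavenumbers are $k_F+\kappa_a$, with $\kappa_a=(2t_\perp/v_F)\cos k_a$. For $\bar a=N+1-a$ one has $\kappa_{\bar a}=-\kappa_a$ and $S_{j\bar a}=(-1)^{j+1}S_{ja}$.

A process taking a right mover from $b$ to $a$ and a left mover from $b'$ to $a'$ has amplitude $g_\rho\sum_jS_{ja}S_{jb}S_{ja'}S_{jb'}$. This vanishes unless the signs of the $k$'s can be chosen so that $k_a-k_b\equiv k_{b'}-k_{a'}\equiv q$ modulo $2\pi$. At energies below $t_\perp$ the process must also satisfy $\kappa_a-\kappa_b=\kappa_{a'}-\kappa_{b'}$, that is,
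$$
\sin(q/2)\,[\sin(k_b+q/2)+\sin(k_{a'}+q/2)]=0 .
$$
The solutions are forward scattering ($a=b$, $a'=b'$), Cooper scattering ($a'=a$, $b'=b$) and nesting ($a'=\bar b$, $b'=\bar a$). All their amplitudes are given by
$$
I_{ab}=\sum_jS_{ja}^2S_{jb}^2=\frac{1+\frac12\delta_{ab}+\frac12\delta_{a\bar b}}{N+1}.\tag{4}
$$

Define $R_{ab}=\sum_s\psi^\dagger_{+sa}\psi_{+sb}$ and $L_{ab}=\sum_s\psi^\dagger_{-s\bar a}\psi_{-s\bar b}$; note the bars in $L$. The low-energy interaction is
$$
H_{\rm int}=2\pi v_F\int dx\Big[\sum_{a,b}F_{ab}R_{aa}L_{bb}+\sum_{a\ne b}U_{ab}R_{ab}L_{ba}+\sum_{b\ne a,\bar a}C_{ab}R_{ab}L_{\bar a\bar b}\Big].\tag{5}
$$
Initially $F$, $U$ and $C$ all equal $\gamma I$, with $\gamma=g_\rho/2\pi v_F$. For $b=\bar a$ the nesting and Cooper processes coincide and are counted once.

The couplings form a tensor $G=\sum_iX_i\otimes Y_i$ of matrices acting on the right- and left-moving band indices. The standard one-loop equation for a current–current interaction is
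$$
\dot G=B(G,G)\equiv-\frac12\sum_{i,j}[X_i,X_j]\otimes[Y_i,Y_j],\tag{6}
$$
where the dot is the derivative with respect to $l=\ln(t_\perp/E)$. Let $e_a$ be the unit vectors in band space, $\alpha=e_a-e_b$ and $\bar\alpha=e_{\bar a}-e_{\bar b}$. With the convention $C_{a\bar a}=U_{a\bar a}$, the commutators give
$$
\begin{aligned}
\dot U_{ab}&=(\alpha\cdot F\alpha)\,U_{ab}+\sum_{n\ne a,b}\big(U_{an}U_{nb}-\delta_{b\bar a}\,C_{an}C_{nb}\big),\\
\dot C_{ab}&=-(\alpha\cdot F\bar\alpha)\,C_{ab}-\sum_{n\ne a,b}C_{an}C_{nb}\qquad(b\ne a,\bar a),\\
\dot F&=\sum_{a<b}U_{ab}^2\,\alpha\alpha^T-\sum_{a<b,\;b\ne\bar a}C_{ab}^2\,\alpha\bar\alpha^T .
\end{aligned}\tag{7}
$$

Equations (4) and (7) are invariant under all band permutations that commute with $a\to\bar a$. Let $M=2\lfloor N/2\rfloor$ be the number of bands belonging to pairs $\{a,\bar a\}$. For odd $N$ there is also an unpaired middle band. The symmetry leaves the following couplings:

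- $p=U_{a\bar a}$, within a pair;
- $u$ and $c$, the values of $U$ and $C$ between different pairs;
- $u'$ and $c'$, their values between a pair and the middle band;
- $y$, the eigenvalue of $F$ on vectors odd under $a\to\bar a$;
- $z$, its eigenvalue on even vectors with zero sum and no middle component;
- $w$, its eigenvalue on $(1,\dots,1,1-N,1,\dots,1)$.

The constant vector belongs to the charge sector and is dropped from $G$. The forms $\alpha\cdot F\alpha$ and $\alpha\cdot F\bar\alpha$ equal $\pm2y$ within a pair and $z\pm y$ between pairs. Between a pair and the middle band they equal $\nu\pm y/2$, where $\nu=\frac{M-2}{2M}z+\frac NMw$. Equation (7) thus becomes
$$
\begin{aligned}
\dot p&=2yp+(M-2)(u^2-c^2)+u'^2-c'^2,\\
\dot y&=2p^2+(M-2)(u^2+c^2)+u'^2+c'^2,\\
\dot z&=M(u^2-c^2)+u'^2-c'^2,\\
\dot w&=N(u'^2-c'^2),\\
\dot u&=(y+2p+z)u+(M-4)u^2+u'^2,\\
\dot c&=(y-2p-z)c-(M-4)c^2-c'^2,\\
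\dot u'&=[\,y/2+p+\nu+(M-2)u\,]\,u',\\
\dot c'&=[\,y/2-p-\nu-(M-2)c\,]\,c'.
\end{aligned}\tag{8}
$$
For even $N$ the variables $u',c',w$ are absent, and for $N=2,3$ the variables $u,c,z$ are absent. Initially $y=0$ and $p=3\gamma/[2(N+1)]$, and all others equal $\gamma/(N+1)$.

Write $\mathbb 1_n=\sum_AT^A\otimes T^A$ for the invariant coupling of $su(n)$, with ${\rm tr}\,T^AT^B=\delta^{AB}$. The main result is the following.

*For every $N\ge2$ the solution of Eq. (8) diverges at a finite $l^*$, and $(l^*-l)G$ converges as $l\to l^*$. For even $N$ the limit is $\mathbb 1_N/N$. For odd $N$ it is either $\mathbb 1_N/N$ or $\mathbb 1_{N-1}/(N-1)$, the latter acting on the paired bands.*

The proof has four steps. First, use the variables $p,y,z,w,u\pm c,u'\pm c'$. They are initially nonnegative, and their derivatives are polynomials in them with nonnegative coefficients. They therefore never decrease, and $p,u,u'$ stay positive. Since $\dot p\ge2yp$ and $\dot y\ge2p^2$, the solution diverges at a finite $l^*$.

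Secondly, in the basis $T^A$, Eq. (6) reads $\dot G_{AA'}=\frac12f_{ABC}f_{A'B'C'}G_{BB'}G_{CC'}$. This is the gradient of the cubic form $W=\frac13G\cdot B(G,G)$, a known property of such equations [9]. In the variable $\tau=\int|G|\,dl$, the direction $\hat G=G/|G|$ follows the gradient of $W$ on the unit sphere, and $d\ln|G|/d\tau=3W(\hat G)$. Because $|G|$ diverges, $\tau\to\infty$ and $W(\hat G)$ increases to a positive limit. The accumulation points of $\hat G$ thus form a compact connected set of critical points. After rescaling, each of these limiting rays solves $B(G,G)=G$, which is Eq. (8) with the dots removed.

Thirdly, nesting wins over Cooper scattering. The ratios $r=c/u$ and $r'=c'/u'$ start at 1 and obey
$$
\begin{aligned}
\dot r'&=-[\,2p+2\nu+(M-2)(u+c)\,]\,r',\\
\dot r&=-[\,4p+2z+(M-4)(u+c)\,]\,r-\frac{u'^2}{u}\,(r+r'^2).
\end{aligned}\tag{9}
$$
Hence $0<r'\le1$ and $\dot r'\le-2pr'$. Whenever $|r|\ge r'$, the last term cannot increase $|r|$, so that $d|r|/dl\le-4p|r|$. It follows that
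$$
\max(|r|,r')\le\exp\Big(-2\int_0^lp\,dl\Big).\tag{10}
$$
On every limiting ray, therefore, $|c|\le\theta u$ and $|c'|\le\theta u'$ for some $\theta<1$. If such a ray had $p=0$, its $p$ equation would force $u=u'=0$, and then all couplings would vanish. By compactness, $p/|G|$ is bounded away from zero near $l^*$. The integral in Eq. (10) then diverges, and all limiting rays have $c=c'=0$.

Finally, these rays can be enumerated. The $y$ and $p$ equations give $(1+2p)(y-p)=0$, so $y=p$. Suppose $M\ge4$ and $u>0$. Subtracting the $u$ equation from the $p$ and $z$ equations, and writing $\xi=p-u$ and $\zeta=z-u$, one obtains
$$
\xi=(2p-u)\xi-u\zeta,\qquad \zeta=-(3\xi+\zeta)u .
$$
Eliminating $\zeta$ gives
$$
\xi\Big[1-2p+u-\frac{3u^2}{1+u}\Big]=0 .\tag{11}
$$
The $u$ and $z$ equations imply $1\ge3p+z\ge3p+4u^2$, so the bracket is positive. Thus $p=y=z=u$.

Both in this case and for $M=2$, one is left with $p=Mp^2+u'^2$. For even $N$ this gives $p=1/N$, which is the ray $\mathbb 1_N/N$. For odd $N$ and $u'=0$ it gives $p=1/M$ and $w=0$, which is $\mathbb 1_{N-1}/(N-1)$. For odd $N$ and $u'>0$, the $u'$ and $w$ equations read
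$$
1=\Big(M-\frac1M\Big)p+\frac NM\,w,\qquad w=N(p-Mp^2).
$$
Together they give $(Np-1)^2=0$. Hence $p=u'=w=1/N$, which is again $\mathbb 1_N/N$.

The only remaining case is $M\ge4$ with $u=0$. Then $u'=z=w=0$ and $p=y=1/2$, which describes decoupled two-chain systems. There are finitely many candidate rays and the limit set is connected, so the flow converges to one of them. It cannot converge to this last one, because close to it
$$
\frac{d}{dl}\ln\frac up\ \ge\ 2p-y-o(p)>0,
$$
and $u/p$ could not tend to zero. Convergence of $(l^*-l)G$ now follows from $d|G|/dl=3W(\hat G)|G|^2$. This completes the proof.

By homogeneity $l^*=b_N/\gamma$, and strong coupling is reached at
$$
\Delta\approx t_\perp\exp(-2\pi v_Fb_N/g_\rho).\tag{12}
$$
For two chains, $p=\gamma/(2\cos\gamma l)$. Thus $b_2=\pi/2$, which reproduces the gap of Ref. [1].

The crossover at $E\approx t_\perp$ adds couplings of relative order $\gamma$ that need not share the permutation symmetry. These are harmless, because the linearization of Eq. (6) about $\mathbb 1_n$ is a Casimir operator. Consider a perturbation whose right and left currents have $su(n)$ Casimirs $\mathcal C_1$ and $\mathcal C_2$, and combine into a representation with Casimir $\mathcal C$. It behaves as
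$$
(l^*-l)^{-(\mathcal C_1+\mathcal C_2-\mathcal C)/\mathcal C_{\rm adj}} .
$$
Only the singlet made from two adjoint currents grows faster than $G$, and it merely shifts $l^*$. Higher loops are $su(n)$ covariant and preserve the ray. For small $\gamma$ the system thus arrives at strong coupling arbitrarily close to the symmetric model. This is an instance of dynamical symmetry enlargement [10].

The low-energy properties can now be read off. The $SU(N)_2$ model with the relevant invariant current interaction is integrable and completely massive [11], and a small anisotropy cannot close its gap. Below the gap, the band-singlet bilinear reduces to a $U(2)$ matrix field [8,12]:
$$
\mathcal O_{ss'}=\sum_a\psi^\dagger_{+sa}\psi_{-s'\bar a}=\sum_j(-1)^{j+1}\psi^\dagger_{+sj}\psi_{-s'j}\ \propto\ e^{i\phi}\,h_{ss'} .\tag{13}
$$
Here $\phi$ is the charge phase and $h\in SU(2)$ is the level-$N$ WZW field. The singlet and triplet parts of $\mathcal O$ are the $2k_F$ charge and spin density waves that alternate from chain to chain.

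If an odd system ends on the second ray, this description applies to the paired bands, with level $N-1$. The middle band has its own fields $\phi_m$ and $h_m$, with level 1. The coupling $u'$ is then small but positive. After reordering the fermions it becomes a term proportional to $-{\rm Re}\,[e^{i(\phi-\phi_m)}{\rm tr}\,hh_m^\dagger]$. Its scaling dimension, up to corrections that vanish with $\gamma$, is
$$
1+\frac1{2(N-1)}+\frac3{2(N+1)}\le\frac{13}8 ,
$$
so it is relevant. Treated semiclassically, as the analogous term is in Ref. [1], it pins $\phi-\phi_m$. What remains is the $\Phi_{2,1}$ perturbation of the minimal model $SU(2)_{N-1}\times SU(2)_1/SU(2)_N$, which is massive [13]. The middle band therefore locks to the others at a lower scale, and Eq. (13) holds again.

Thus *for every $N$ the massless sector of the forward-scattering model is $U(1)\times SU(2)_N$, with central charge $1+3N/(N+2)$.* For $N=2$ the value $5/2$ is that of two bosons and an Ising model.

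Correlations decay as $|x|^{-\eta}$, and the corresponding susceptibilities behave as $T^{\eta-2}$. Let an operator add $Q_+$ right movers and $Q_-$ left movers, and put $Q=Q_++Q_-$ and $\tilde Q=Q_+-Q_-$. Its charge factor has conformal spin $Q\tilde Q/4N$ and contributes $(Q^2/K+\tilde Q^2K)/4N$ to $\eta$. Each chiral spin $J$ contributes $2J(J+1)/(N+2)$ [14]. For $\mathcal O$, and for the in-phase $4k_F$ density wave $\det\mathcal O\propto e^{2i\phi}$, this gives
$$
\eta_{2k_F}=\frac KN+\frac3{N+2},\qquad \eta_{4k_F}=\frac{4K}N .\tag{14}
$$

The operator $\det\mathcal O$ has $(Q,\tilde Q)=(0,4)$ and no spin factor. Carrying a field of charge $Q$ around it produces a phase $2\pi Q/N$. Local fields must be mutually single valued, so *all massless excitations carry a multiple of $N$ electron charges*. In particular, single electrons are gapped. For even $N$ the simplest charged band singlet is, with spin indices suppressed,
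$$
O_N=\epsilon^{a_1\dots a_N}\,\psi_{+a_1}\cdots\psi_{+a_{N/2}}\,\psi_{-\bar a_{N/2+1}}\cdots\psi_{-\bar a_N}.\tag{15}
$$
Both of its chiral spins are $N/4$, so
$$
\eta=\frac N{4K}+\frac{N(N+4)}{4(N+2)} .
$$
For $N=2$, $O_N$ is the d-type pair operator. The values $\eta_{2k_F}=(3+2K)/4$ and $\eta=3/4+1/(2K)$ are those of Ref. [1].

The attractive case needs no separate calculation. The transformation $\psi_{-,s,j}\to(-1)^js\,\psi^\dagger_{-,-s,j}$ leaves the kinetic energy, the hopping and $\vec m_{-j}$ invariant, and reverses $\rho_{-j}$. It therefore maps $g_\rho\to-g_\rho$ at fixed $g_1$, with $K\to1/K$ and $Q\leftrightarrow\tilde Q$. The matrix $\mathcal O$ becomes the uniform singlet and triplet pair field, with $\eta=1/(NK)+3/(N+2)$.

I now include repulsive backscattering. Above $t_\perp$ the chains scale independently. The coupling $g_\rho$ is unchanged, while $g_1$ decreases to
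$$
g_1^*=\frac{g_1}{1+(g_1/\pi v_F)\ln(E_F/t_\perp)} .
$$
As in Ref. [1], taking $t_\perp$ small enough makes $g_1^*$ a perturbation.

Below $t_\perp$, backscattering has the form of Eq. (5) with spin currents $\vec R_{ab},\vec L_{ab}$ in place of $R_{ab},L_{ab}$. Its coupling tensor starts at $G^\sigma(0)=\epsilon G(0)$, with $\epsilon=-g_1^*/2g_\rho$. To first order it obeys $\dot G^\sigma=2B(G,G^\sigma)$. Differentiating Eq. (6) shows that the solution is
$$
G^\sigma=\epsilon\,(G+l\,\dot G).\tag{16}
$$
The backscattering therefore acquires the same band symmetry as $G$ and keeps its sign. At the scale $\Delta$ its magnitude is $|\epsilon|l^*\sim v_Fg_1^*/g_\rho^2$.

Reordering the fermions and using Eq. (13) gives
$$
\sum_{a,b}\vec R_{ab}\cdot\vec L_{ba}={\rm tr}\,\mathcal O\mathcal O^\dagger-2|{\rm tr}\,\mathcal O|^2\ \propto\ 1-|{\rm tr}\,h|^2 ,
$$
with a positive constant of proportionality. For $g_\rho>0$ one has $\epsilon<0$, and the spin sector is perturbed by
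$$
H_\lambda=\lambda\int dx\,(|{\rm tr}\,h|^2-1),\qquad\lambda>0 .\tag{17}
$$
This is the trace of the adjoint WZW field, which has dimension $4/(N+2)$. It becomes strong at
$$
\Delta_\sigma\sim\Delta\,\big(v_Fg_1^*/g_\rho^2\big)^{(N+2)/2N}.\tag{18}
$$
For $N=2$ this is linear in $g_1^*$, as in Ref. [1]. On the second ray the same argument applies to the paired bands, and only the energy scales change.

The perturbation (17) was analyzed by Affleck and Haldane [15]. For $\lambda>0$ it enforces $h=i\vec n\cdot\vec\sigma$ and produces the $O(3)$ sigma model with topological angle $N\pi$. That model is massive for even $N$ and flows to $SU(2)_1$ for odd $N$. The reduction is controlled at large $N$, agrees with the exact solution at $N=2$, and is supported numerically at small $N$ [16]. For odd $N$, a unique gapped ground state is also excluded by an anomaly [17]. Hence *there is a spin gap for even $N$ and exactly one massless spin mode for odd $N$.*

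For even $N$ only the charge boson remains. The $2k_F$ operators are odd under $h\to-h$ and decay exponentially, so the smallest neutral vertex operator is $\det\mathcal O$. The dual vertex operator has charge $N$ and the quantum numbers of the spin-singlet part of $O_N$. The exponents are
$$
\eta_{4k_F}=\frac{4K}N,\qquad\eta_N=\frac N{4K}\qquad(N\ \text{even}).\tag{19}
$$
For four chains the charge carriers are bound pairs of pairs. Such objects were proposed on other grounds for four-leg ladders in Ref. [18].

For odd $N$, $h$ becomes the level-1 field, and the elementary charged excitation is a spin-$\frac12$ fermion with $(Q,\tilde Q)=(N,1)$. Up to logarithms,
$$
\eta_{4k_F}=\frac{4K}N,\qquad\eta_{2k_F}=1+\frac KN,\qquad\eta_N=\frac12+\frac N{4K}+\frac K{4N}\qquad(N\ \text{odd}).\tag{20}
$$

Repulsion means $K<1$. In Eq. (19) the charged operator has the smaller exponent only if $K>N/4$. In Eq. (20), $\eta_{4k_F}$ is the smallest exponent whenever $N\ge3$. Therefore *for $0<g_1<2g_2$ pairing dominates only for two chains, and for every $N\ge3$ the slowest correlations are those of the $4k_F$ density.* For $N\ge3$, pairs are not even among the massless excitations.

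The duality gives the region $g_1>2g_2$, $g_1>0$. There *the dominant fluctuation for every $N\ge3$ is charge-$4e$ pairing*, with $\eta=4/(NK)$. Ordinary pair correlations decay exponentially for even $N$ and have $\eta=1+1/(NK)$ for odd $N$. For two chains the leading operator is the orbital antiferromagnet, with $\eta=K/2$ [19].

These results can be compared with strong repulsion, where the chains couple through particle–hole hopping. Reference [7] finds in that limit a spin gap for even $N$. For odd $N$ it finds one charge mode, one spin mode and a spin-density-wave exponent $1+K/N$. These are the states obtained above, so the agreement between weak and strong coupling noted in Ref. [1] extends to all $N$. The weak-coupling state reported in Ref. [7] for three chains consists of two paired bands and a nearly decoupled middle band. This is the structure of the second ray. For sufficiently small $t_\perp$, the relevant coupling $u'$ locks the middle band before the spin gap of the paired bands can open.

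The limit of many chains is also fixed. As $N\to\infty$, the rescaled Eq. (8) gives $Nu\to\gamma/(1-\gamma l)$ for $\gamma l<1$, so that $\liminf b_N\ge1$. The inequality $\dot u\ge(M-4)u^2$ gives $b_N\le(N+1)/(M-4)$ for $M>4$. Thus $b_N\to1$, and $\Delta$ tends to the finite value $t_\perp\exp(-2\pi v_F/|g_\rho|)$. The exponents in Eq. (14) vanish as $1/N$, which signals the ordered state anticipated in Ref. [1]. The estimate made there for temperatures between $\Delta$ and $t_\perp$ assumed that the total-charge coupling is not singularly renormalized. By Eq. (3), it is not renormalized at all in the forward-scattering model.

To summarize, the Ising line and the d-wave phase of two coupled Luttinger liquids are the $N=2$ members of a family: an $SU(2)_N$ critical line, and a liquid of charge-$N$ carriers whose spin gap depends on the parity of $N$. The convergence of the one-loop flow is proved for all $N$. The identification of the phases relies in addition on the quoted field-theoretic results, including the semiclassical steps indicated. I have not decided which of the two rays a given odd $N$ selects, but both lead to the same phase.

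The results hold for fixed $N$, weak $g_\rho\neq0$, and $t_\perp$ small enough that $g_1^*$ is a perturbation, which requires $g_1^*\ll g_\rho^2/v_F$. Larger values of $g_1^*$ are not covered. Band curvature spoils nesting only at the scale $t_\perp^2/E_F$, which falls below $\Delta$ as $t_\perp\to0$. The analysis therefore also describes weakly interacting Hubbard ladders in this order of limits, which is opposite to that of Lin, Balents and Fisher [5].

---

[1] H. J. Schulz, *Phases of two coupled Luttinger liquids*, Phys. Rev. B **53**, R2959 (1996). I refer to the preprint of December 1994.

[2] A. M. Finkel'stein and A. I. Larkin, Phys. Rev. B **47**, 10461 (1993).

[3] L. Balents and M. P. A. Fisher, Phys. Rev. B **53**, 12133 (1996); H. J. Schulz, cond-mat/9808167; Y. Gannot, Y.-F. Jiang, and S. A. Kivelson, arXiv:2007.00661.

[4] D. G. Shelton and D. Sénéchal, cond-mat/9710251.

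[5] E. Arrigoni, cond-mat/9509145; H.-H. Lin, L. Balents, and M. P. A. Fisher, Phys. Rev. B **56**, 6569 (1997).

[6] U. Ledermann, K. Le Hur, and T. M. Rice, cond-mat/0002445; U. Ledermann, cond-mat/0103159. The latter treats the nesting vertices of half-filled ladders at large $N$.

[7] H. J. Schulz, *Coupled Luttinger liquids*, cond-mat/9605075.

[8] I. Affleck, Nucl. Phys. B **265**, 448 (1986).

[9] M.-S. Chang, W. Chen, and H.-H. Lin, cond-mat/0508660.

[10] H.-H. Lin, L. Balents, and M. P. A. Fisher, Phys. Rev. B **58**, 1794 (1998). An approximate $SU(N)$ symmetry at intermediate scales was noted for chains without hopping by S. Dusuel, F. Vistulo de Abreu, and B. Douçot, cond-mat/0107548.

[11] A. M. Polyakov and P. B. Wiegmann, Phys. Lett. B **131**, 121 (1983); C. Ahn, D. Bernard, and A. LeClair, Nucl. Phys. B **346**, 409 (1990); A. Babichenko, Nucl. Phys. B **697**, 481 (2004).

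[12] P. Azaria, R. M. Konik, P. Lecheminant, T. Pálmai, G. Takács, and A. M. Tsvelik, arXiv:1601.02979. For a model with a built-in $SU(3)$ symmetry, this work gives the low-energy form of the bilinear (13) and of the analogues of Eq. (15).

[13] F. A. Smirnov, Int. J. Mod. Phys. A **6**, 1407 (1991).

[14] V. G. Knizhnik and A. B. Zamolodchikov, Nucl. Phys. B **247**, 83 (1984).

[15] I. Affleck and F. D. M. Haldane, Phys. Rev. B **36**, 5291 (1987).

[16] R. M. Konik, T. Pálmai, G. Takács, and A. M. Tsvelik, arXiv:1505.03860. The numerical evidence is firmer for even than for odd level.

[17] S. C. Furuya and M. Oshikawa, Phys. Rev. Lett. **118**, 021601 (2017).

[18] M.-S. Chang and I. Affleck, arXiv:0706.3727.

[19] This agrees with the two-chain phase diagram of Ref. [7]. The 1994 version of Ref. [1] assigns s-wave pairing to this region, which is incompatible with the duality.
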